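\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title[A short proof of the incompressible Euler limit]{A short proof of the incompressible Euler limit from the Boltzmann equation with diffuse boundary condition for analytic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jang and Kim derived the incompressible Euler equations in a 3D half space from the Boltzmann equation with diffuse reflection, for analytic fluid data, by passing through the no-slip Navier-Stokes equations. We give a short self-contained proof of their theorem, in the same scale and under weaker hypotheses. The kinetic part rests on one $L^2$ stability estimate used twice: it compares the solution with a Hilbert expansion, and then with its own tangential translate by one mean free path. No derivative of the remainder and no averaging lemma is needed. The fluid part is a fixed point argument for the Dirichlet heat equation, with no vorticity boundary condition and no boundary layer expansion.
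\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The passage from kinetic theory to fluid dynamics is a part of Hilbert's sixth problem. It is particularly delicate when the limiting fluid is inviscid and the gas is thermalized by a wall, since the two descriptions then obey incompatible boundary conditions. This paper gives a simpler proof of the theorem of Jang and Kim \cite{JK}, which justifies this passage for analytic data.

Let $\Omega=\mathbb T^2\times\R_+\ni x=(x_h,x_3)$, where $\mathbb T=\R/2\pi\mathbb Z$. With Strouhal and Mach numbers $\e$ and Knudsen number $\e\kappa$, the Boltzmann equation reads
\begin{equation}\label{B}
\e\p_tF+v\cdot\nabla_xF=\frac1{\e\kappa}Q(F,F),\qquad (x,v)\in\Omega\times\R^3 .
\end{equation}
Here $Q$ is the symmetrized hard sphere operator,
\[
Q(F,G)=\frac12\int_{\R^3}\int_{\mathbb S^2}|(v-v_*)\cdot\sigma|\{F'G_*'+G'F_*'-FG_*-GF_*\}\dd\sigma\dd v_*,
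\]
with $v'=v-((v-v_*)\cdot\sigma)\sigma$ and $v_*'=v+v_*-v'$. We write $M_{1,U,1}=(2\pi)^{-3/2}e^{-|v-U|^2/2}$ and $\mu_0=M_{1,0,1}$. The \textit{diffuse reflection boundary condition} is
\begin{equation}\label{BC}
F(t,x,v)=\sqrt{2\pi}\,\mu_0(v)\int_{v_3'<0}F(t,x,v')|v_3'|\dd v'\qquad\text{for } x_3=0,\ v_3>0 .
\end{equation}
As $\e$ and the inverse Reynolds number $\kappa$ tend to zero, one expects the Euler equations
\begin{equation}\label{Euler}
\p_tu_E+u_E\cdot\nabla u_E+\nabla p_E=0,\qquad \nabla\cdot u_E=0,\qquad u_{E,3}|_{x_3=0}=0 .
\end{equation}
An Euler flow slips along the wall, so $M_{1,\e u_E,1}$ violates \eqref{BC}. The idea of \cite{JK}, which we keep, is to expand around $\mu:=M_{1,\e u,1}$ instead, where
\begin{equation}\label{NS}
\p_tu+u\cdot\nabla u-\kappa\eta_0\Delta u+\nabla p=0,\qquad\nabla\cdot u=0,\qquad u|_{x_3=0}=0 ,
\end{equation}
and the constant $\eta_0$ is given by \eqref{eta} below.

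\begin{theorem}[Informal statement]
Let $u_{in}$ be analytic, let $\e$ be exponentially small in $\kappa^{-1/2}$, and let $F|_{t=0}$ be within $O(\e^{3/2})$ of $M_{1,\e u_{in},1}$ in $L^2$ and within $O(\e^{1/2})$ in a weighted $L^\infty$ norm. Then \eqref{B}--\eqref{BC} has a unique solution on a time interval independent of $\e$ and $\kappa$, and
\[
\sup_t\Big\|\frac{F-M_{1,\e u,1}}{\e\sqrt{M_{1,\e u,1}}}\Big\|_{L^2}+\sup_t\Big\|\frac{F-M_{1,\e u_E,1}}{\e\sqrt{\mu_0}}\Big\|_{L^2}\longrightarrow0\quad\text{as }\kappa\downarrow0 .
\]
\end{theorem}

The precise statements are Theorem \ref{main} and Corollary \ref{cor}. They contain Theorem 4 and Corollary 5 of \cite{JK} (we use the numbering of the arXiv version).

We briefly recall the related literature. Without a boundary, the incompressible Euler limit was obtained by a truncated Hilbert expansion in \cite{DEL} and by relative entropy in \cite{SR}. Walls with a vanishing accommodation coefficient were treated in \cite{BGP}. For diffuse reflection, \cite{JK} builds on the $L^2$--$L^\infty$ theory of Guo \cite{Guo} and on the $L^6$ estimate of \cite{EGKM}, and its scheme was extended to heat convection in \cite{CJK}. Other scales, for shear flows and tangentially analytic remainders, are studied in \cite{KN,JWWZ}. The inviscid limit of \eqref{NS} for analytic data is due to Sammartino and Caflisch \cite{SC}. Proofs based on the vorticity formulation of \cite{Mae} were given in \cite{NN,KVW,Wang}, and \cite{JK} develops these up to two time derivatives.

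The rest of this section explains the strategy.

\subsection{Hilbert expansion in a scale of large Reynolds number}
Set
\[
Lf=-2\mu_0^{-1/2}Q(\mu_0,\sqrt{\mu_0}f),\qquad\Gamma(f,g)=\mu_0^{-1/2}Q(\sqrt{\mu_0}f,\sqrt{\mu_0}g),
\]
and let $\bP$ be the $L^2_v$ projection onto $\ker L=\operatorname{span}\{1,v,|v|^2\}\sqrt{\mu_0}$. Define $A_{ij}\perp\ker L$ by $LA_{ij}=(v_iv_j-\frac13|v|^2\delta_{ij})\sqrt{\mu_0}$. By isotropy $A_{ij}$ is even in $v$, and for some $\eta_0>0$ (see \cite{BGL})
\begin{equation}\label{eta}
\langle LA_{ij},A_{kl}\rangle=\eta_0\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big).
\end{equation}
The expansion of \cite{JK} is, with summation over repeated indices,
\begin{equation}\label{exp}
F=\mu+\e^2f_2\sqrt\mu+\e^{3/2}f_R\sqrt\mu,\qquad f_2=p\sqrt\mu-\kappa A_{ij}(v-\e u)\p_iu_j .
\end{equation}
The power $\e^{3/2}$ is critical. When lengths are measured in mean free paths, the expected $L^2$ norm of $\e^{3/2}f_R$ is $\kappa^{-3/2}e^{CT/\sqrt\kappa}$. This is smaller than a small negative power of $\e$, but it is not small, so the usual $L^2$--$L^\infty$ argument does not close. In \cite{JK} this is overcome by an $L^6$ estimate, an averaging lemma, and energy, averaging and $L^\infty$ estimates for $\p_tf_R$.

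\subsection{Uniform control of the Boltzmann remainder}
We use two observations instead.

First, the $L^\infty$ norm is controlled by the $L^2$ norm on a \textit{single} cube whose side is one mean free path. If the remainder is close in $L^2$ to its tangential translate, then many cubes carry nearly the same mass, and each of them carries very little.

Second, a tangential translate of $F$ is another exact solution. The stability estimate that compares $F$ with the expansion therefore also compares $F$ with its translate. The two need not be close at $t=0$, but the dissipation forces them to be close at some time within the first $\e^{-1/5}$ mean free times. Until then a localized energy estimate controls the solution.

The stability estimate needs a bound on the hydrodynamic part. Bounds of this type go back to Kawashima \cite{Kaw}; for diffuse walls see \cite{EGKM}, and \cite{CCD} for the half space. We obtain ours by reflection and a space-time Fourier transform, using only that a product of nonzero polynomials is nonzero. The use of a local Maxwellian for $L^2$ and a global one for $L^\infty$ follows \cite{Caf,GJJ}, and the $L^\infty$ estimate is a version of the iterated Duhamel argument of \cite{Guo}.

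\subsection{Navier-Stokes equations in the inviscid limit}
Since $f_R$ is never differentiated, one time derivative of the flow suffices. We use the unknown from Ukai's formula for the Stokes problem \cite{Ukai}, which solves a heat equation with the Dirichlet condition. Ukai's formula was applied to the inviscid limit in \cite{SC}, together with a Prandtl expansion. We apply it to $u$ itself. The complex domains and the Cauchy-Kowalevski iteration follow \cite{SC,Caf90,NN}. The grouping $u_3\p_3=(u_3/\zeta)\,\zeta\p_3$ used in Section \ref{sec:fluid} is standard; see for example \cite{NN,IKS}.

\section{Main Results}

We state a kinetic theorem for a given flow, then a theorem that provides the flow, and then combine them. Solutions of \eqref{B}--\eqref{BC} are mild solutions, see \eqref{duh}. Their uniqueness is understood in the class where $e^{\varrho'|v|^2}(F-\mu_0)/\sqrt{\mu_0}$ is bounded for some $\varrho'>0$.

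\subsection{Uniform control of the Boltzmann remainder}

\begin{theorem}\label{kin}
Let $T,\alpha\in(0,1]$, $\varrho\in(0,\frac18)$ and $M_1\geq1$. There are constants $\fC_0,C,C_1$, depending only on these, with the following property. Let $0<\kappa\le1$ and let $(u,p)$ solve \eqref{NS} on $[0,T]$ with
\begin{equation}\label{flow}
\begin{split}
|u|+|\nabla_hu|+|\p_tu|&+\kappa^{1/2}|\nabla u|+\kappa|\nabla^2u|+(\kappa t)^{1/2}|\nabla\p_tu|\\
&+|p|+|\nabla p|+t^{1/2}|\p_tp|\le M_1e^{-\alpha x_3}.
\end{split}
\end{equation}
Assume that, for some $\fC\geq\fC_0$,
\begin{gather}
\sqrt\e\le\exp(-\fC T/\sqrt\kappa),\label{scale}\\
\|f_{R,in}\|_{L^2(\Omega\times\R^3)}+\e\|e^{2\varrho|v|^2}f_{R,in}\|_{L^\infty(\Omega\times\R^3)}\le M_1 .\label{data}
\end{gather}
Then \eqref{B}--\eqref{BC} has a unique solution of the form \eqref{exp} on $[0,T]$ with $f_R|_{t=0}=f_{R,in}$, and
\begin{equation}\label{kinest}
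\sup_{t\le T}\|f_R(t)\|_{L^2}\le Ce^{C_1T/\sqrt\kappa}\le C\e^{-1/500},\qquad
\Big\|e^{\varrho|v|^2}\frac{F-\mu_0}{\sqrt{\mu_0}}\Big\|_{L^\infty}\le\e^{1/40}.
\end{equation}
\end{theorem}

We always take $\fC_0$ so large that \eqref{scale} makes $\e$ small and implies
\begin{equation}\label{ke}
\kappa\geq\e^{1/1000}.
\end{equation}

\subsection{Navier-Stokes equations in the inviscid limit}
Write $f=\sum_{\xi\in\mathbb Z^2}f_\xi(z)e^{i\xi\cdot x_h}$ with $z=x_3$, and let
\[
\mathcal H_\lambda=\{z\in\mathbb C:\ \Rea z>0,\ |\Ima z|<\lambda\min(\Rea z,1)\}.
\]
Fix $\alpha>0$ and $\mathfrak r>1$. For $f_\xi$ holomorphic in $\mathcal H_\lambda$, the boundary layer norm of \cite{NN,JK} is
\[
\|f\|_{\infty,\lambda,\kappa}=\sum_\xi e^{\lambda|\xi|}\sup_{\mathcal H_\lambda}\frac{e^{\alpha\Rea z}|f_\xi(z)|}{1+\phi_\kappa(z)},\qquad
\phi_\kappa(z)=\frac{\kappa^{-1/2}}{1+(\kappa^{-1/2}\Rea z)^{\mathfrak r}} .
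\]
An initial datum for \eqref{NS} is a divergence-free field $u_{in}\in H^1_0(\Omega)$, which may depend on $\kappa$. With $\omega_{in}=\nabla\times u_{in}$ and $\dot\omega_{in}=\kappa\eta_0\Delta\omega_{in}-u_{in}\cdot\nabla\omega_{in}+\omega_{in}\cdot\nabla u_{in}$, we assume
\begin{equation}\label{ana}
\|\omega_{in}\|_{\infty,\lambda_0,\kappa}+\|\dot\omega_{in}\|_{\infty,\lambda_0,\kappa}\le M_0 .
\end{equation}
Decreasing $\lambda_0$ or $\alpha$ weakens \eqref{ana}, so we take $\lambda_0,\alpha\le\frac12$.

\begin{theorem}\label{fluid}
There are $T\in(0,1]$ and $M_1$, depending only on $\lambda_0,M_0,\alpha,\mathfrak r$, such that the following holds for $0<\kappa\le1$ and every $u_{in}$ satisfying \eqref{ana}.
\begin{enumerate}
\item The system \eqref{NS} has a unique finite energy classical solution on $[0,T]$ with datum $u_{in}$ and $p\to0$ as $x_3\to\infty$. It is real analytic in $x\in\Omega$ and satisfies \eqref{flow}.
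\item The system \eqref{Euler} has a solution $u_E$ on $[0,T]$ with datum $u_{in}$, real analytic in $x\in\Omega$, such that $|u_E|\le M_1e^{-\alpha x_3}$ and
\[
\sup_{t\le T}\|u-u_E\|_{L^2(\Omega)}\le M_1\kappa^{1/8}.
\]
Every finite energy Lipschitz solution with this datum coincides with $u_E$.
\end{enumerate}
\end{theorem}

\subsection{Main Theorem}

\begin{theorem}[\textbf{Kinetic approximation of the Navier-Stokes flow}]\label{main}
Let $u_{in}$ satisfy \eqref{ana}. Then \eqref{NS} has a unique real analytic solution on $[0,T]$, with $T$ as in Theorem \ref{fluid}. Let $f_{R,in}$ satisfy \eqref{data} with any fixed bound and any $\varrho\in(0,\frac18)$, and let \eqref{scale} hold with $\fC$ large. Then \eqref{B}--\eqref{BC} has a unique solution of the form \eqref{exp} on $[0,T]$ with $f_R|_{t=0}=f_{R,in}$, and
\[
\sup_{t\le T}\Big\|\frac{F-M_{1,\e u,1}}{\e\sqrt{M_{1,\e u,1}}}\Big\|_{L^2(\Omega\times\R^3)}\lesssim\e^{\frac12-\frac1{500}}\le\exp\Big(\frac{-\fC T}{2\sqrt\kappa}\Big).
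\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{fluid} and then Theorem \ref{kin}. The function to be estimated is $\e f_2+\e^{1/2}f_R$, and $\|f_2\|_{L^2}\lesssim1$ by \eqref{flow}.
\end{proof}

\begin{corollary}[\textbf{Incompressible Euler limit}]\label{cor}
In the setting of Theorem \ref{main},
\[
\sup_{t\le T}\Big\|\frac{F-M_{1,\e u_E,1}}{\e\sqrt{\mu_0}}\Big\|_{L^2(\Omega\times\R^3)}\lesssim\kappa^{1/8}.
\]
\end{corollary}

\begin{proof}
We have $|\sqrt{\mu_0/\mu}-1|\lesssim\e e^{-\alpha x_3}e^{|v|}$. By the second bound in \eqref{kinest}, the functions $(F-\mu)/(\e\sqrt{\mu_0})$ and $(F-\mu)/(\e\sqrt\mu)$ therefore differ by $O(\e^{1/40})$ in $L^2$. Also $|\mu-M_{1,\e u_E,1}|\lesssim\e|u-u_E|\mu_0^{3/4}$. Now use Theorem \ref{main}, Theorem \ref{fluid}(2) and \eqref{ke}.
\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem 4]{JK} imply ours. Condition \eqref{ana} consists of two of the terms in the analytic norm assumed there, and the scale there is \eqref{scale} with equality, so that $\e\downarrow0$ exactly when $\kappa\downarrow0$. The remainder there satisfies, among other conditions, $\|f_{R,in}\|_{L^2}+\e^{1/2}\kappa\|\mathfrak wf_{R,in}\|_{L^\infty}\lesssim1$ with a weight $\mathfrak w\geq e^{c|v|^2-C|v|}$, $0<c<\frac14$. By \eqref{ke} this gives \eqref{data} with $\varrho=c/4$.

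We do not need the assumptions of \cite{JK} on $\p_tf_R|_{t=0}$, on the trace of $f_{R,in}$, or on $\p_t^2\omega|_{t=0}$, nor the compatibility conditions on the vorticity. Accordingly, we do not reprove the auxiliary bounds of \cite{JK} on $\p_tf_R$ and $\p_t^2\omega$, which are not part of its main theorem.
\end{remark}

\section{Hilbert expansion and Source terms}

In this section and the next we work under the assumptions of Theorem \ref{kin}. Implicit constants do not depend on $\e,\kappa,\fC$.

\subsection{The collision operator}
Write $|f|_2=\|f\|_{L^2_v}$, $|f|_\nu=|\sqrt\nu f|_2$ and $w=e^{\varrho|v|^2}$. The following classical facts hold for any $0\le\varrho<\frac14$; see \cite[Chapter 3]{Gl} and \cite{Guo}. They are all we quote about $Q$. One has $L=\nu-K$ with $\nu_0\langle v\rangle\le\nu\lesssim\langle v\rangle$, and
\begin{gather}
\langle Lf,f\rangle\geq\sigma_0|(\bI-\bP)f|_\nu^2,\qquad\bP\Gamma=0,\label{gap}\\
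|\nu^{-1/2}\Gamma(f,g)|_2\lesssim|f|_\nu|g|_\nu,\qquad|w\Gamma(f,g)|\lesssim\nu\|wf\|_{L^\infty_v}\|wg\|_{L^\infty_v}.\label{Gam}
\end{gather}
The operator $K$ has a symmetric kernel $\mathbf k$, and
\[
|\mathbf k(v,v')|\frac{w(v)}{w(v')}\lesssim\frac{e^{-c|v-v'|^2}}{|v-v'|},\qquad\int|\mathbf k(v,v')|\frac{w(v)}{w(v')}\dd v'\lesssim\frac1{\langle v\rangle}.
\]
Restricting $\mathbf k$ to $\{|v|,|v'|\le n,\ |v-v'|\geq1/n\}$ with $n$ large gives, for each $\delta>0$, a splitting
\begin{equation}\label{split}
K=K_\delta+K_\delta',
\end{equation}
where $K_\delta$ has a bounded, compactly supported kernel and $K'_\delta$ has norm at most $\delta$ both on $L^2$ and on $\{wf\in L^\infty\}$. In particular $A_{ij}=(1-\nu^{-1}K_\delta')^{-1}\nu^{-1}(K_\delta A_{ij}+LA_{ij})$ for small $\delta$. The Neumann series shows that $A_{ij}$ decays like $e^{-c|v|^2}$ for every $c<\frac14$.

Let $L_\mu,\Gamma_\mu,\bP_\mu$ be the operators obtained by replacing $\mu_0$ with $\mu$. They are translates in $v$ of $L,\Gamma,\bP$, so they satisfy \eqref{gap} and the first bound in \eqref{Gam}. Moreover
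\begin{equation}\label{close}
|(\bP_\mu-\bP)f|_\nu\lesssim\e|f|_2,\qquad|(\mu/\mu_0)^{\pm1/2}-1|+|\mu/\mu_0-1|\lesssim\e e^{-\alpha x_3}e^{|v|}.
\end{equation}

\subsection{The remainder equation}
We pass to the kinetic variables
\[
\ell=\e\kappa,\qquad y=x/\ell\in\Omega_\ell:=\ell^{-1}\Omega,\qquad s=t/(\e\ell)\in[0,s_T],\qquad s_T=T/(\e^2\kappa).
\]
Then \eqref{B} becomes $(\p_s+v\cdot\nabla_y)F=Q(F,F)$. Derivatives of $u$ and $p$ continue to be taken in $(t,x)$. We write $\|\cdot\|$ for the norm of $L^2(\Omega_\ell\times\R^3)$, and $\|f\|_\nu=\|\sqrt\nu f\|$. The sets $\gamma_\pm=\{y_3=0,\ \mp v_3>0\}$ carry the measure $|v_3|\dd v\dd y_h$, with $L^2$ norms $|\cdot|_{\gamma_\pm}$. The operator
\[
P_\gamma f=\sqrt{2\pi\mu_0}\int_{v'_3<0}f\sqrt{\mu_0}\,|v_3'|\dd v'
\]
is an orthogonal projection in $L^2(\gamma_+)$. A convenient majorant is
\[
\psi=e^{-\alpha x_3}e^{-\varrho|v|^2/2},\qquad\|\psi\|\lesssim\ell^{-3/2}.
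\]

We evaluate the corrector in \eqref{exp} at $v$ rather than at $v-\e u$, so that $A_{ij}$ is never differentiated:
\[
F_a=\mu+\e^2\Phi,\qquad\Phi=\sqrt{\mu_0}\,\varphi,\qquad\varphi=p\sqrt{\mu_0}-\kappa A_{ij}(v)\p_iu_j .
\]
By \eqref{flow} and \eqref{close},
\begin{equation}\label{phi}
|\varphi|+|\nabla_x\varphi|+t^{1/2}|\p_t\varphi|+|f_2|\lesssim e^{-\alpha x_3}w^{-1},\qquad|F_a-\mu|/\sqrt\mu\lesssim\e^2\psi .
\end{equation}

\begin{proposition}\label{hilbert}
If $F$ solves \eqref{B}--\eqref{BC}, then $g=(F-F_a)/\sqrt\mu$ solves
\begin{equation}\label{lin}
(\p_s+v\cdot\nabla_y)(\sqrt\mu g)=Q(2\mu+\sqrt\mu q,\sqrt\mu g)+\sqrt\mu(\fR_1+\fR_2),\qquad g|_{\gamma_-}=P_\gamma g+r,
\end{equation}
with $q=g+2(F_a-\mu)/\sqrt\mu$. The source terms satisfy
\begin{equation}\label{orth}
\bP_\mu\fR_1=0,\qquad\int_{v_3>0}r\sqrt{\mu_0}\,v_3\dd v=0,
\end{equation}
and, on $[0,s_T]$,
\begin{equation}\label{src}
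\|\fR_1\|_{L^2_sL^2}+\|\fR_2\|_{L^1_sL^2}+\|r\|_{L^2_sL^2(\gamma_-)}\lesssim\kappa^{-3/2}.
\end{equation}
\end{proposition}

\begin{proof}
Put $c=v-\e u$ and $\dot u=\p_tu+u\cdot\nabla u=\kappa\eta_0\Delta u-\nabla p$. Since $\nabla\cdot u=0$,
\begin{align*}
(\p_s+v\cdot\nabla_y)F_a&=\e^2\kappa\,\mu c_ic_j\p_iu_j+\e^3\kappa(\mu c\cdot\dot u+v\cdot\nabla_x\Phi)+\e^4\kappa\p_t\Phi,\\
Q(F_a,F_a)&=\e^2\kappa\,\mu_0v_iv_j\p_iu_j+\e^2Q\big(2(\mu-\mu_0)+\e^2\Phi,\Phi\big).
\end{align*}
As $Q(F,F)-Q(F_a,F_a)=Q(F+F_a,F-F_a)$, the equation in \eqref{lin} holds with
\begin{align*}
-\sqrt\mu\,\fR_1&=\e^2\kappa(\mu c_ic_j-\mu_0v_iv_j)\p_iu_j-\e^2Q\big(2(\mu-\mu_0)+\e^2\Phi,\Phi\big)+\e^3\kappa(\mu_0v\cdot\dot u+v\cdot\nabla_x\Phi),\\
-\sqrt\mu\,\fR_2&=\e^3\kappa(\mu c-\mu_0v)\cdot\dot u+\e^4\kappa\p_t\Phi .
\end{align*}
The first two terms in $\sqrt\mu\,\fR_1$ are orthogonal to $1,v,|v|^2$, by $\nabla\cdot u=0$ and by collision invariance. The third is odd in $v$, and by \eqref{eta} its moment against $v$ is $\e^3\kappa(\dot u+\nabla p-\kappa\eta_0\Delta u)=0$. Hence $\bP_\mu\fR_1=0$. At the wall $\mu=\mu_0$, so $r=\e^2(P_\gamma\varphi-\varphi)$. It has zero flux because $\varphi$ is even in $v$.

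By \eqref{flow}, \eqref{Gam}, \eqref{close} and \eqref{phi},
\[
|\fR_1|\lesssim\e^3\psi,\qquad|\fR_2|\lesssim\e^4\kappa t^{-1/2}\psi,\qquad|r|\lesssim\e^2\psi .
\]
The three norms in \eqref{src} are thus $O(\e^{1/2}\kappa^{-2})$, $O(\e^{1/2}\kappa^{-3/2})$ and $O(\kappa^{-3/2})$.
\end{proof}

\section{A priori estimates for the remainder}

\subsection{$L^\infty$-estimate}
The function $h=(F-\mu_0)/\sqrt{\mu_0}$ solves
\begin{equation}\label{h}
(\p_s+v\cdot\nabla_y+\nu)h=S:=Kh+\Gamma(h,h),\qquad h|_{\gamma_-}=P_\gamma h .
\end{equation}
Let $s_b=y_3/v_3$ if $v_3>0$, and $s_b=\infty$ otherwise. The mild form of \eqref{h} is
\begin{equation}\label{duh}
\begin{split}
h(s,y,v)={}&\mathbf 1_{s\le s_b}e^{-\nu s}h_0(y-sv,v)+\mathbf 1_{s>s_b}e^{-\nu s_b}P_\gamma h(s-s_b,y-s_bv,v)\\
&+\int_0^{\min(s,s_b)}e^{-\nu\sigma}S(s-\sigma,y-\sigma v,v)\dd\sigma .
\end{split}
\end{equation}
For $v_3<0$ there is no boundary term. So for a given $S=S'+S''$ the formula determines first $P_\gamma h$ and then $h$, and on $[0,s]$
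\begin{equation}\label{free}
\|wh\|_\infty\lesssim\|wh_0\|_\infty+s\|wS'\|_\infty+\|\nu^{-1}wS''\|_\infty .
\end{equation}
The same holds with $w$ replaced by $1$. Below, $c_*$ denotes a sufficiently small constant independent of $\ell$.

\begin{lemma}\label{local}
There are $s_*>0$ and $C_*\geq1$, independent of $\ell$, such that if $\|wh_0\|_\infty\le c_*$ then \eqref{h} has a solution on $[0,s_*]$ with $\|wh\|_\infty\le C_*\|wh_0\|_\infty$. A solution with $\|wh\|_\infty\le c_*$ is unique in the class of Section 2.
\end{lemma}

\begin{proof}
Existence follows from \eqref{free}, \eqref{Gam} and the contraction principle. Let $h+d$ be a second solution, with $d=0$ at time $s_0$. The source of $d$ is $Kd+\Gamma(2h+d,d)$, which is bounded thanks to the Gaussian decay. On $[s_0,s_0+s]$ the unweighted \eqref{free} thus gives both $\|d\|_\infty=O(s)$ and $\|d\|_\infty\lesssim(s+c_*+\|d\|_\infty)\|d\|_\infty$. Hence $d=0$ on an interval whose length does not depend on $s_0$.
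\end{proof}

For a solution on $[0,s_1]$ define
\[
X=\sup_{s\le s_1}\|wh(s)\|_\infty,\qquad Y=\sup_{s\le s_1}\sup_B\|h(s)\|_{L^2(B\times\R^3)},
\]
where $B$ ranges over the unit cubes of $\Omega_\ell$ with sides parallel to the axes.

\begin{lemma}\label{Linf}
If $X\le c_*$, then $X\lesssim\|wh_0\|_\infty+Y$.
\end{lemma}

\begin{proof}
Let $\rho(s,y)=\int|h|\langle v\rangle\sqrt{\mu_0}\dd v$, extended by zero to $y_3<0$. Set $X_0=\|wh_0\|_\infty+X^2$ and
\[
I=\int_0^se^{-\nu_0\sigma}\rho(s-\sigma,y-\sigma v)\dd\sigma,\qquad I_*=\sup_{s,y}\int I\langle v\rangle\sqrt{\mu_0}\dd v,\qquad\rho_b=\sup_{s,\,y_3=0}\int_{v_3<0}|h|\sqrt{\mu_0}|v_3|\dd v .
\]
By \eqref{split}, $|wKh|\le\delta X+C_\delta\rho$. Hence \eqref{duh} gives
\begin{equation}\label{pt}
w|h|\le C(X_0+\delta X)+C_\delta I+C\rho_b\mathbf 1_{v_3>0}.
\end{equation}
Integrating \eqref{pt} first over $v_3<0$ at the wall, and then over all $v$, we get
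\[
\rho_b+\sup\rho\le C(X_0+\delta X)+C_\delta I_* .
\]
On the other hand, \eqref{pt} with one fixed small $\delta$ gives $X\lesssim X_0+\rho_b+\sup\rho$. Combining the two bounds, with $\delta$ small in the first, yields $X\lesssim X_0+I_*$.

On each unit cube $\int_B\rho^4\dd y\lesssim X^2Y^2$. By H\"older's inequality, the substitution $y'=y-\sigma v$, and summation over unit cubes,
\[
\int\rho(s-\sigma,y-\sigma v)\langle v\rangle\sqrt{\mu_0}\dd v\lesssim\Big(\sigma^{-3}\int\rho^4(s-\sigma,y')\,\mu_0^{1/4}\big(\tfrac{y-y'}\sigma\big)\dd y'\Big)^{1/4}\lesssim(1+\sigma^{-3/4})(XY)^{1/2}.
\]
Thus $I_*\lesssim(XY)^{1/2}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{loc}
Let $X\le c_*$, $R\geq1/c_*$, $y_0\in\Omega_\ell$ and $\chi=\exp(-\operatorname{dist}(y,y_0)/R)$. Then for $s\le s_1$
\[
\|\chi h(s)\|^2+\int_0^s\|(\bI-\bP)\chi h\|_\nu^2\lesssim e^{C(R^{-1}+X^2)s}\|\chi h_0\|^2 .
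\]
\end{lemma}

\begin{proof}
Multiply \eqref{h} by $\chi^2h$. The boundary term in Green's formula is $\frac12|(1-P_\gamma)\chi h|_{\gamma_+}^2\geq0$. Since $|v\cdot\nabla\chi|\lesssim\nu\chi/R$, we obtain from \eqref{gap} and \eqref{Gam}
\[
\frac12\frac{d}{ds}\|\chi h\|^2+\sigma_0\|(\bI-\bP)\chi h\|_\nu^2\lesssim R^{-1}\|\chi h\|_\nu^2+X\|\chi h\|_\nu\|(\bI-\bP)\chi h\|_\nu .
\]
Use $\|\chi h\|_\nu\le\|(\bI-\bP)\chi h\|_\nu+C\|\chi h\|$ and Gronwall's inequality.
\end{proof}

Letting $R\to\infty$, we see that if $h_0\in L^2$ then $h$ lies in the \textit{energy class}: $h\in L^\infty_sL^2$ and $\sqrt\nu h\in L^2_sL^2$.

\subsection{Estimate of the hydrodynamic part}
Let $\bar v=(v_h,-v_3)$. We extend a function $g$ to $y_3<0$ by $g(y_h,-y_3,v)=g(y_h,y_3,\bar v)$, which commutes with $\bP$, and we set $g^\flat=(1-\Delta_y)^{-1}\bP g$.

\begin{lemma}\label{macro}
Let $g$ be in the energy class and solve $(\p_s+v\cdot\nabla_y)g=S_1+S_2$ on $[s_0,s_1]$. Let $j(s,y_h,v)=g(s,y_h,0,v)-g(s,y_h,0,\bar v)$. Then, uniformly in $\ell,s_0,s_1$,
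\begin{align*}
\|\nabla_yg^\flat\|_{L^2_sL^2}+\|\bP g-g^\flat\|_{L^2_sL^2}\lesssim{}&\sup_s\|g\|+\|(\bI-\bP)g\|_{L^2_sL^2}+\|j\|_{L^2_sL^2(\gamma_+)}\\
&+\|\langle v\rangle^{-2}S_1\|_{L^2_sL^2}+\|S_2\|_{L^1_sL^2}.
\end{align*}
\end{lemma}

\begin{proof}
Extend $g,S_1,S_2$ by reflection, and by zero outside $[s_0,s_1]$. In the sense of distributions,
\[
(\p_s+v\cdot\nabla_y)g=S:=S_1+\big[S_2+g(s_0)\delta_{s=s_0}-g(s_1)\delta_{s=s_1}\big]+v_3j\,\delta_{y_3=0}.
\]
The Fourier transform in $(s,y)$ gives $i(\sigma+k\cdot v)\hat g=\hat S$. Let $\bP_3$ be the projection onto the polynomials of degree at most three times $\sqrt{\mu_0}$. For $(\sigma,k)\neq0$, multiplication by $\sigma+k\cdot v$ maps $\ker L$ injectively into the range of $\bP_3$. By homogeneity and compactness of the unit sphere, $|(\sigma,k)|\,|f|_2\lesssim|(\sigma+k\cdot v)f|_2$ for $f\in\ker L$. Applying $\bP_3$ to the equation, we get
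\[
\frac{|k|}{\langle k\rangle}|\bP\hat g|_2\lesssim|(\bI-\bP)\hat g|_2+m\,|\bP_3\hat S|_2,\qquad m^2=\frac{|k|^2}{(1+|k|^2)(\sigma^2+|k|^2)} .
\]
The multiplier satisfies
\[
m\le1,\qquad\int m^2\dd\sigma\le\pi,\qquad\int m^2\dd k_3\le\pi .
\]
These three bounds control the three parts of $S$ in $L^2_{\sigma,k}$, in order. For the bracket, $\sup_\sigma|\hat S_2|_2$ is bounded in $L^2_k$ by $\|S_2\|_{L^1_sL^2}$, by Minkowski's inequality, and the two Dirac masses are treated in the same way. For the last part, the transform does not depend on $k_3$, and $|\bP_3(v_3j)|_2^2\lesssim\int|v_3||j|^2\dd v$. Finally, the symbols of $\nabla(1-\Delta)^{-1}$ and $1-(1-\Delta)^{-1}$ are bounded by $|k|/\langle k\rangle$.
\end{proof}

\subsection{$L^2$-energy estimate}
Let $\tau f(y)=f(y+e_1)$ be the tangential translation by one mean free path.

\begin{proposition}\label{stab}
Let $g$ be in the energy class and solve \eqref{lin} on $[s_0,s_1]\subset[0,s_T]$, for some $q$ and some $\fR_1,\fR_2,r$ satisfying \eqref{orth}. Assume
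\begin{equation}\label{small}
|g|+|q|\le\e^{1/50}e^{-\varrho|v|^2/2},\qquad\sup_s\|q\|\le\e^{-1/400}.
\end{equation}
Set $\mathcal I=\|g(s_0)\|+\|\fR_1\|_{L^2_sL^2}+\|\fR_2\|_{L^1_sL^2}+\|r\|_{L^2_sL^2(\gamma_-)}+\e$. Then
\[
\sup_s\|g\|+\kappa^{1/2}\|\tau g-g\|_{L^2_sL^2}\lesssim e^{C_1T/\sqrt\kappa}\,\mathcal I .
\]
\end{proposition}

\begin{proof}
Let $\beta=\e^2\kappa^{1/2}$, so that $\beta s_T=T/\sqrt\kappa$. By \eqref{flow}, the equation reads
\begin{equation}\label{geq}
(\p_s+v\cdot\nabla_y)g+L_\mu g=\Gamma_\mu(q,g)+\vartheta g+\fR_1+\fR_2,\qquad|\vartheta|\lesssim\beta e^{-\alpha x_3}\langle v\rangle^2,
\end{equation}
where $\vartheta=-(\p_s+v\cdot\nabla_y)\log\sqrt\mu$. With $a(s,y)=|q|_\nu$, and with suprema and integrals over $[s_0,s]$, define
\begin{gather*}
\mathcal E=\sup\|g\|^2,\qquad\mathcal A=\int\|g\|^2,\qquad\mathcal D=\int\|(\bI-\bP_\mu)g\|_\nu^2+|(1-P_\gamma)g|^2_{\gamma_+},\\
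\mathcal M=\int\|\nabla_yg^\flat\|^2+\|g-g^\flat\|_\nu^2,\qquad\mathcal W=\int\|ag\|_\nu^2 .
\end{gather*}
All of these are finite.

\textbf{Step 1: Energy.} Multiply \eqref{geq} by $g$. Green's formula is justified by inserting $e^{-y_3/R}$ and letting $R\to\infty$. By \eqref{orth}, $r$ is orthogonal to $P_\gamma g$ on $\gamma_-$, so
\[
|g|^2_{\gamma_+}-|g|^2_{\gamma_-}=|(1-P_\gamma)g|^2_{\gamma_+}-|r|^2_{\gamma_-}.
\]
The terms $\Gamma_\mu(q,g)$ and $\fR_1$ pair only with $(\bI-\bP_\mu)g$, and contribute $O((\mathcal W^{1/2}+\mathcal I)\mathcal D^{1/2})$. The term $\fR_2$ contributes $O(\mathcal I\mathcal E^{1/2})$. For $\vartheta$, split at $|v|=1/\e$ and use \eqref{small}:
\[
\int\langle v\rangle^2g^2\dd v\lesssim|g|_2^2+\e^{-1}|(\bI-\bP_\mu)g|_\nu^2+e^{-\varrho/(2\e^2)} .
\]
So $\vartheta$ contributes $O(\beta\mathcal A+\e\mathcal D+\beta s_T\ell^{-3}e^{-\varrho/(2\e^2)})$, and the last term is $O(\e^2)$. Altogether,
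\begin{equation}\label{E1}
\mathcal E+\mathcal D\lesssim\mathcal I^2+\beta\mathcal A+\mathcal W .
\end{equation}

\textbf{Step 2: Hydrodynamic part.} Apply Lemma \ref{macro} to \eqref{geq} with $S_2=\fR_2$. On $\gamma_+$ we have $j(v)=(1-P_\gamma)g(v)-r(\bar v)$. By \eqref{close}, $\|(\bI-\bP)g\|_\nu\le\|(\bI-\bP_\mu)g\|_\nu+C\e\|g\|$. Together with \eqref{Gam} and \eqref{E1}, this gives
\begin{equation}\label{E2}
\mathcal M\lesssim\mathcal E+\mathcal D+\mathcal I^2+\e^2\mathcal A+\mathcal W\lesssim\mathcal I^2+\e^2\mathcal A+\mathcal W .
\end{equation}

\textbf{Step 3: Nonlinear term.} By H\"older's inequality $a^3\le|q|_2^2\,|\nu^{3/2}q|_2$. So \eqref{small} gives $\|a\|_{L^3_y}+\|a\|_{L^\infty_y}\lesssim\e^{1/200}$. Rescaling $H^1(\Omega)\subset L^6(\Omega)$ gives $\|f\|_{L^6(\Omega_\ell)}\lesssim\|\nabla f\|_{L^2}+\ell\|f\|_{L^2}$. Since $g^\flat$ takes values in the finite dimensional space $\ker L$,
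\[
\|ag\|_\nu\lesssim\|a\|_{L^3}\big(\|\nabla_yg^\flat\|+\ell\|g\|\big)+\|a\|_{L^\infty}\|g-g^\flat\|_\nu .
\]
Thus $\mathcal W\lesssim\e^{1/100}(\mathcal M+\e^2\mathcal A)$. We insert \eqref{E2}, absorb $\mathcal W$, and use $\e^{1/100}\le\kappa^{1/2}$ to find $\mathcal W\lesssim\mathcal I^2+\beta\mathcal A$.

Now \eqref{E1} reads $\mathcal E\lesssim\mathcal I^2+\beta\int\mathcal E$, and Gronwall's inequality gives $\mathcal E\lesssim e^{2C_1T/\sqrt\kappa}\mathcal I^2$. Then \eqref{E2} gives $\mathcal M\lesssim\mathcal I^2+\mathcal E/\kappa$. It remains to note that $\|\tau g-g\|\le\|\nabla_yg^\flat\|+2\|g-g^\flat\|$.
\end{proof}

\subsection{Proof of Theorem \ref{kin}}
Put $G=\kappa^{-2}e^{C_1T/\sqrt\kappa}$. Since $\kappa^{-2}\le e^{4/\sqrt\kappa}$, the condition \eqref{scale} with $\fC_0\geq250(C_1+4/T)$ gives
\[
G\le\e^{-1/500}.
\]
Let $g=(F-F_a)/\sqrt\mu$. By \eqref{close} and \eqref{phi},
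\begin{equation}\label{gh}
|g-\e^{3/2}f_R|\lesssim\e^2\psi,\qquad\text{and}\qquad|g-h|\lesssim\e\psi\quad\text{if }\|wh\|_\infty\le1 .
\end{equation}
From \eqref{data} we get $\|wh_0\|_\infty\lesssim\e^{1/2}$, $\|g(0)\|\lesssim\kappa^{-3/2}$ and $h_0\in L^2$. As long as $X\le c_*$, the functions $h$ and $g$ are therefore in the energy class, and $\|g(s)\|$ is continuous by Green's formula.

\textbf{Step 1: Initial layer.} Let $R=\e^{-1/5}$. Suppose that the solution exists on $[0,s_1]$, $s_1\le R$, with $X\le C_*\e^{1/8}$. Then $X^2R\le1$, and Lemma \ref{loc} gives $Y\lesssim R^{3/2}\|wh_0\|_\infty\lesssim\e^{1/5}$. Lemma \ref{Linf} improves the bound to $X\le\e^{1/8}$. Applying Lemma \ref{local} repeatedly, we obtain a solution on $[0,R]$ with $X\le\e^{1/8}$.

In the remaining steps we suppose that the solution exists on $[0,s_1]$, $R\le s_1\le s_T$, with $X\le C_*\e^{1/40}$. We show that in fact $X\le\e^{1/40}$.

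\textbf{Step 2: Comparison with the expansion.} Let $q$ be as in Proposition \ref{hilbert}. By \eqref{gh} and \eqref{phi}, the first condition in \eqref{small} holds. The second holds as long as $\|g\|\le\e^{-1/450}$. On such an interval, Proposition \ref{stab} and \eqref{src} give
\begin{equation}\label{first}
\sup_s\|g\|\lesssim\kappa^{-3/2}e^{C_1T/\sqrt\kappa}\le G,\qquad\|\tau g-g\|_{L^2_sL^2}\lesssim G .
\end{equation}
Since $G\le\e^{-1/500}$, continuity shows that \eqref{first} holds on all of $[0,s_1]$. In particular, there is a time $s_0\in[0,R]$ with
\[
\|(\tau g-g)(s_0)\|\lesssim GR^{-1/2}=G\e^{1/10}.
\]

\textbf{Step 3: Comparison with the translate.} The function $\tau F$ also solves \eqref{B}--\eqref{BC}. Hence $d=(\tau F-F)/\sqrt\mu$ solves \eqref{lin} with $\fR_1=\fR_2=r=0$ and
\[
q=(\tau F+F-2\mu)/\sqrt\mu=d+2g+2(F_a-\mu)/\sqrt\mu .
\]
We have
\[
d-(\tau g-g)=\big(\mu^{-1/2}-\tau\mu^{-1/2}\big)\,\tau(F-F_a)+(\tau F_a-F_a)/\sqrt\mu .
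\]
By \eqref{flow}, $|\tau u-u|\lesssim\ell e^{-\alpha x_3}$. So the right side is $O(\e^2\psi)$, and its $L^2$ norm is $O(\e^{1/3})$. It follows that $d$ is in the energy class, that $\|q\|\lesssim G$, and that \eqref{small} holds for $d$ and $q$. Proposition \ref{stab} on $[s_0,s_1]$ now gives
\begin{equation}\label{second}
\sup_{[s_0,s_1]}\|\tau g-g\|\lesssim G^2\e^{1/10}.
\end{equation}

\textbf{Step 4: Conclusion.} Fix $s\in[s_0,s_1]$ and a unit cube $B$, and let $n=\lfloor\e^{-1/15}\rfloor$. The cubes $B+ie_1$, $0\le i<n$, are disjoint in $\Omega_\ell$. On one of them the $L^2$ norm of $g(s)$ is at most $n^{-1/2}\|g(s)\|$. By \eqref{first} and \eqref{second},
\[
\|g(s)\|_{L^2(B\times\R^3)}\le n^{-1/2}\|g(s)\|+n\|(\tau g-g)(s)\|\lesssim G^2\e^{1/30}\le\e^{1/35}.
\]
With \eqref{gh}, and with Step 1 for $s\le s_0$, this gives $Y\lesssim\e^{1/35}$. Lemma \ref{Linf} yields $X\lesssim\e^{1/35}$, and so $X\le\e^{1/40}$.

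Repeated use of Lemma \ref{local} now extends the solution to $[0,s_T]$ with $X\le\e^{1/40}$, and gives its uniqueness. In the variable $x$, \eqref{first} reads $\|g\|_{L^2(\Omega\times\R^3)}\lesssim\e^{3/2}e^{C_1T/\sqrt\kappa}$. Together with \eqref{gh}, this proves \eqref{kinest}.\qed

\section{Navier-Stokes approximations of the Euler equations}\label{sec:fluid}

In this section we prove Theorem \ref{fluid}. Operators act on each Fourier mode, and we drop the index $\xi$. Implicit constants do not depend on $\kappa$.

\subsection{Reduction to the heat equation}
Let $\hat\xi=\xi/|\xi|$ for $\xi\neq0$, and $\hat\xi=0$ for $\xi=0$. Let $\hat\xi^\perp=(-\hat\xi_2,\hat\xi_1)$. Define
\[
Jf(z)=\int_0^z|\xi|e^{-|\xi|(z-y)}f(y)\dd y,\qquad J^*f(z)=\int_z^\infty|\xi|e^{-|\xi|(y-z)}f(y)\dd y ,
\]
so that
\begin{equation}\label{J}
\p_zJ=|\xi|(1-J),\qquad\p_zJ^*=|\xi|(J^*-1).
\end{equation}
For a vector field $W=(W_h,W_3)$ and a two-component field $b$, set
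\begin{gather*}
\Theta W=J^*(i\hat\xi\cdot W_h+W_3),\qquad\Pi W=W_h+i\hat\xi\,\Theta W,\\
(Ub)_3=-J(i\hat\xi\cdot b),\qquad(Ub)_h=b-i\hat\xi\,(Ub)_3 .
\end{gather*}

\begin{lemma}\label{alg}
The following hold for fields that are $H^1$ near $z=\infty$.
\begin{enumerate}
\item If $\nabla\cdot W=0$, then $\Theta W=W_3$ for $\xi\neq0$, and $\Pi W=W_h+i\hat\xi W_3$. If moreover $W_3(0)=0$, then $U\Pi W=W$.
\item $\nabla\cdot Ub=0$, $(Ub)_3(0)=0$ and $\Pi Ub=b$.
\item If $\Pi W=0$, then $W=\nabla p$, where $p=-\Theta W/|\xi|$ for $\xi\neq0$ and $p=-\int_z^\infty W_3$ for $\xi=0$.
\item With $\omega=\nabla\times W$, we have $\Pi W=-\int_z^\infty e^{-|\xi|(y-z)}\{(\omega_2,-\omega_1)+i\hat\xi^\perp\omega_3\}\dd y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $\xi=0$ is immediate, so let $\xi\ne0$.

(1) We have $|\xi|(i\hat\xi\cdot W_h+W_3)=(|\xi|-\p_z)W_3$ and $J^*(|\xi|-\p_z)=|\xi|$. This gives $\Theta W=W_3$. Then $(\p_z+|\xi|)W_3=-i\xi\cdot\Pi W$, which we integrate from $z=0$.

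(2) This follows from \eqref{J} and (1).

(3) Here $W_h=-i\hat\xi\Theta W$, and \eqref{J} then gives $\p_z\Theta W=-|\xi|W_3$.

(4) By \eqref{J}, $(\p_z-|\xi|)\Pi W=(\p_zW_h-i\xi W_3)-|\xi|\hat\xi^\perp(\hat\xi^\perp\cdot W_h)$. This is the expression in braces.
\end{proof}

We shall therefore look for $u=Ub$, where
\begin{equation}\label{heat}
\p_tb-\kappa\eta_0\Delta b=-\Pi(Ub\cdot\nabla Ub),\qquad b|_{z=0}=0,\qquad b|_{t=0}=b_{in}:=\Pi u_{in}.
\end{equation}

\subsection{Linear and nonlinear estimates}
Let $\zeta=z/(1+z)$, $Z=\zeta\p_z$ and $D=(\p_1,\p_2,Z)$. For $0<\lambda\le\frac12$ set
\[
|f_\xi|_\lambda=\sup_{\mathcal H_\lambda}e^{\alpha\Rea z}|f_\xi(z)|,\qquad\|f\|_\lambda=\sum_\xi e^{\lambda|\xi|}|f_\xi|_\lambda,\qquad\|f\|_{\lambda,j}=\sum_{|\beta|\le j}\|D^\beta f\|_\lambda .
\]
Then $\|fg\|_\lambda\le\|f\|_\lambda\|g\|_\lambda$. On $\mathcal H_\lambda$ we have $|\zeta|\sim\min(\Rea z,1)$. Cauchy's estimate on discs of radius $\frac12(\lambda'-\lambda)\min(\Rea z,1)$ gives
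\begin{equation}\label{cauchy}
\|f\|_{\lambda,j+1}\lesssim(\lambda'-\lambda)^{-1}\|f\|_{\lambda',j},\qquad\lambda<\lambda'\le\tfrac12 .
\end{equation}
For complex $z$, all integrals are taken along the path $\mathcal C_z=\{x+i\sigma\min(x,1):x>0\}$ that passes through $z$. By Cauchy's theorem, this gives the holomorphic extension of the integral for real $z$.

The Dirichlet heat semigroup is $E(t)f=e^{-\theta|\xi|^2}\int\mathcal G(z,y)f(y)\dd y$, where
\[
\theta=\kappa\eta_0t,\qquad\mathcal G(z,y)=H(z-y)-H(z+y),\qquad H(z)=(4\pi\theta)^{-1/2}e^{-z^2/4\theta}.
\]

\begin{lemma}\label{est}
Uniformly in $0<\lambda\le\frac12$ and $0<t\le1$, the operators $J,J^*,\Theta,\Pi,U$ are bounded for the norms $\|\cdot\|_{\lambda,j}$, $j\le2$. Moreover
\begin{gather}
\|Ub\cdot\nabla U\tilde b\|_{\lambda,1}\lesssim\|b\|_{\lambda,1}\|\tilde b\|_{\lambda,2}+\|b\|_{\lambda,2}\|\tilde b\|_{\lambda,1},\label{bil}\\
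\|E(t)f\|_{\lambda,j}\lesssim\|f\|_{\lambda,j}\quad(j=0,1),\qquad\|\p_zE(t)f\|_\lambda\lesssim(\kappa t)^{-1/2}\|f\|_\lambda .\label{semi}
\end{gather}
\end{lemma}

\begin{proof}
For $\xi\neq0$ we have $\alpha\le\frac12|\xi|$, so $|Jf|_\lambda+|J^*f|_\lambda\lesssim|f|_\lambda$. By \eqref{J}, a derivative $Z$ falling on $J$ or $J^*$ costs one factor $|\xi|$. This proves the first assertion.

Next, $|\zeta^{-1}Jf|_\lambda\lesssim|\xi||f|_\lambda$ and $Z(\zeta^{-1}Jf)=\p_zJf-\zeta'\zeta^{-1}Jf$. Hence $\|\zeta^{-1}(Ub)_3\|_{\lambda,j}\lesssim\|b\|_{\lambda,j+1}$ for $j=0,1$. Now \eqref{bil} follows from $u\cdot\nabla=u_h\cdot\nabla_h+\zeta^{-1}u_3Z$ and the product rule.

For $y\in\mathcal C_z$ we have $|\Ima(z\pm y)|\le\frac12|\Rea(z\pm y)|$ and $|z+y|\geq|z-y|$. So $\mathcal G$ obeys the usual Gaussian bounds in $|z-y|$, and since $\theta\le\eta_0$,
\[
\int_{\mathcal C_z}\Big\{|\mathcal G|+\big(\sqrt\theta+|z-y|\big)|\p_z\mathcal G|\Big\}e^{\alpha|z-y|}\,|\mathrm dy|\lesssim1 .
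\]
This gives \eqref{semi}, except for the bound on $ZE(t)f$. For that we write
\[
Z\int\mathcal Gf\dd y=\int\p_z\mathcal G\;\zeta(z)\big(f(y)-f(z)\big)\dd y+2\zeta(z)H(z)f(z).
\]
Here $|\zeta H|\lesssim1$, and
\[
e^{\alpha\Rea z}|\zeta(z)||f(y)-f(z)|\lesssim|z-y|e^{\alpha|z-y|}\big(|f|_\lambda+|Zf|_\lambda\big).
\]
The last inequality is trivial if $|z-y|\geq\frac12|\zeta(z)|$. Otherwise it follows by integrating $f'=Zf/\zeta$ along $\mathcal C_z$ from $z$ to $y$, where $|\zeta|\geq\frac12|\zeta(z)|$.
\end{proof}

\subsection{Proof of Theorem \ref{fluid}}

\textbf{Step 1: Initial data.} Since $\mathfrak r>1$, the integral $\int_0^\infty\phi_\kappa$ is finite and independent of $\kappa$. Lemma \ref{alg}(4) and \eqref{ana} thus give $\|b_{in}\|_{\lambda_0}\lesssim1$. By Lemma \ref{alg}(1), $u_{in}=Ub_{in}$ and $b_{in}|_{z=0}=0$. The field $W=\kappa\eta_0\Delta u_{in}-u_{in}\cdot\nabla u_{in}$ has curl $\dot\omega_{in}$, so in the same way $\|\Pi W\|_{\lambda_0}\lesssim1$. As $\Pi\Delta u_{in}=\Delta b_{in}$, the bounds \eqref{cauchy} and \eqref{bil} yield
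\begin{equation}\label{bin}
\|b_{in}\|_{\lambda_0}+\kappa\|\Delta b_{in}\|_{\lambda_0/2}\lesssim1 .
\end{equation}

\textbf{Step 2: Construction.} For $\Lambda\le\lambda_0/2$ and $\gamma\geq1$, let $d(t)=\Lambda-\lambda-\gamma t$. Consider the Banach space of real fields $b(t)$ whose modes are continuous in $(t,z)$ and holomorphic in $z\in\mathcal H_{\Lambda-\gamma t}$, with the norm
\[
[b]_\Lambda=\sup_{\lambda>0,\ t\geq0,\ d(t)>0}\Big\{\|b(t)\|_{\lambda,1}+d(t)^{1/2}\|b(t)\|_{\lambda,2}\Big\}.
\]
The integral form of \eqref{heat} is
\[
b=E(t)b_{in}-\mathcal B(b,b),\qquad\mathcal B(b,\tilde b)(t)=\int_0^tE(t-t')\Pi(Ub\cdot\nabla U\tilde b)(t')\dd t' .
\]
By Lemma \ref{est}, the integrand is $O(d(t')^{-1/2}[b]_\Lambda[\tilde b]_\Lambda)$ in $\|\cdot\|_{\lambda,1}$. By \eqref{cauchy} with $\lambda'=\lambda+\frac12d(t')$, it is then $O(d(t')^{-3/2}[b]_\Lambda[\tilde b]_\Lambda)$ in $\|\cdot\|_{\lambda,2}$. Integrating in $t'$, and using \eqref{cauchy} and \eqref{semi} for the linear term, we get
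\begin{equation}\label{picard}
[\mathcal B(b,\tilde b)]_\Lambda\le C\gamma^{-1}[b]_\Lambda[\tilde b]_\Lambda,\qquad[E(\cdot)f]_\Lambda\le C_\Lambda\|f\|_{2\Lambda},
\end{equation}
with $C$ independent of $\Lambda$. We fix $\gamma$ large. The contraction principle gives a solution with $[b]_{\lambda_0/2}\lesssim1$ and $C\gamma^{-1}[b]_{\lambda_0/2}\le\frac14$. The same argument with $E(t)$ replaced by the identity gives a solution $b_E$ of $\p_tb_E=-\Pi(Ub_E\cdot\nabla Ub_E)$ with the same datum and the same bounds. We set
\[
u=Ub,\qquad u_E=Ub_E,\qquad N=u\cdot\nabla u,\qquad T=\frac{\lambda_0}{16\gamma},\qquad\lambda_1=\frac{\lambda_0}{32}.
\]

\textbf{Step 3: Time and normal derivatives.} Let $0<\delta\le\lambda_0/(8\gamma)$ and $b^\delta=b(\cdot+\delta)$. Since $b_{in}$ vanishes at the wall,
\[
E(\delta)b_{in}-b_{in}=\int_0^\delta E(t)\kappa\eta_0\Delta b_{in}\dd t .
\]
Hence $\|b(\delta)-b_{in}\|_{\lambda_0/4}\lesssim\delta$, by \eqref{bin} and the integral equation. We also have $[b^\delta]_{\lambda_0/8}\le[b]_{\lambda_0/2}$ and
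\begin{equation}\label{diff}
b^\delta-b=E(t)\big(b(\delta)-b_{in}\big)-\mathcal B(b^\delta-b,b^\delta)-\mathcal B(b,b^\delta-b).
\end{equation}
So \eqref{picard} gives $[b^\delta-b]_{\lambda_0/8}\lesssim\delta$. Letting $\delta\to0$ and using \eqref{bil}, we obtain on $[0,T]$
\[
\|b\|_{\lambda_1,2}+\|\p_tb\|_{\lambda_1}+\|N\|_{\lambda_1}+\|\p_tN\|_{\lambda_1}\lesssim1 .
\]
Applying the last bound of \eqref{semi} to \eqref{diff} gives $\|\p_z\p_tb\|_{\lambda_1}\lesssim(\kappa t)^{-1/2}$. Equation \eqref{heat} gives $\kappa\|\p_z^2b\|_{\lambda_1}\lesssim1$. Taylor's formula with step $\sqrt\kappa$ then gives, for real $z$,
\[
|\p_zb_\xi|\lesssim\kappa^{-1/2}e^{-\lambda_1|\xi|}e^{-\alpha z}.
\]
Since $\p_zu_3=-|\xi|u_3-i\xi\cdot b$ and $u_h=b-i\hat\xi u_3$, all the bounds on $u$ in \eqref{flow} follow.

\textbf{Step 4: Pressure.} By Lemma \ref{alg}(2), $u$ is divergence-free, and it vanishes at the wall because $b$ does. The field $W=\kappa\eta_0\Delta u-\p_tu-N$ satisfies $\Pi W=0$, by \eqref{heat} and Lemma \ref{alg}(1). So $W=\nabla p$ by Lemma \ref{alg}(3), which is \eqref{NS}. In particular $|\nabla p|\lesssim e^{-\alpha x_3}$.

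For $\xi=0$ we have $p=\int_z^\infty N_3$. For $\xi\neq0$ we have $|\xi|p=\Theta N+(\p_t-\kappa\eta_0\Delta)u_3$. If $f(0)=0$, then $\p_z^2Jf=J\p_z^2f+|\xi|e^{-|\xi|z}\p_zf(0)$. Therefore
\[
|\xi|p=\Theta N+J(i\hat\xi\cdot\Pi N)+\kappa\eta_0e^{-|\xi|z}\,i\xi\cdot\p_zb(t,0).
\]
Step 3 now gives $|p|+t^{1/2}|\p_tp|\lesssim e^{-\alpha x_3}$, which completes \eqref{flow}.

In the same way $u_E$ solves \eqref{Euler}, and $\|u_E\|_{\lambda_1,2}\lesssim1$. The finiteness of the norms $\|\cdot\|_{\lambda_1}$ implies real analyticity in $x\in\Omega$. Both uniqueness statements follow from the usual $L^2$ estimate for the difference of two solutions, one of which is Lipschitz.

\textbf{Step 5: Inviscid limit.} The difference $V=u-u_E$ vanishes at $t=0$, has $V_3=0$ at the wall, and solves
\[
\p_tV+u_E\cdot\nabla V+V_h\cdot\nabla_hu+\zeta^{-1}V_3\,Zu+\nabla(p-p_E)=\kappa\eta_0\Delta u .
\]
The functions $\nabla_hu$ and $Zu$ are bounded. Hardy's inequality and $\p_3V_3=-\nabla_h\cdot V_h$ give
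\[
\|\zeta^{-1}V_3\|_{L^2}\lesssim\|V\|_{L^2}+\|\nabla_hV\|_{L^2}.
\]
Splitting the modes at $|\xi|=n\geq1$ gives $\|\nabla_hV\|_{L^2}\le n\|V\|_{L^2}+Ce^{-\lambda_1n}$. Since $\zeta^2\p_z^2=Z^2-\zeta'Z$, we have $\kappa|\Delta u|\lesssim\min(1,\kappa\zeta^{-2})e^{-\alpha z}$, and so $\kappa\|\Delta u\|_{L^2}\lesssim\kappa^{1/4}$. The energy estimate therefore reads
\[
\frac d{dt}\|V\|_{L^2}\le C_2\big(n\|V\|_{L^2}+e^{-\lambda_1n}+\kappa^{1/4}\big).
\]
Take $n=1+(4\lambda_1)^{-1}\log(1/\kappa)$, and decrease $T$ so that $C_2T\le\lambda_1/2$. Then $\|V\|_{L^2}\lesssim e^{\lambda_1n/2}\kappa^{1/4}\lesssim\kappa^{1/8}$ on $[0,T]$.\qed

\end{document}
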